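# Capacitated Spatiotemporal Matching Without Foresight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Hu (2026) solve the deterministic problem of assigning demand to capacitated stations and service times, and leave the online stochastic problem open. We study that problem with Poisson demand, metric travel costs, linear waiting costs and optional rejection. We prove that an online policy's loss is at most an absolute constant times that of a clairvoyant whose delay is measured in root mean square. The constant is the same for every metric space, demand distribution, capacity vector, reward and load, and the policy receives no extra capacity. Against a clairvoyant with the same linear objective, the competitive ratio is $O((\log n)^{1/4})$ for $n$ stations in any metric space. For stations in $\mathbb R^d$ with spread $\Lambda$, it is also $O((d+\log\log\Lambda)^{1/4})$. The main step is a dimension-free inequality for shadow prices, which accounts for the perishability of capacity at the cost of a constant factor.

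## 1. Introduction

A network of clinics or charging stations can respond to a local surge in three ways. It can let customers wait, send them farther away, or turn them down. Fu and Hu (2026) use optimal transport to balance these options when demand is known in advance. Stochastic arrivals are the first of the future directions in their conclusion.

Randomness can change the right plan entirely. Take $n$ unit-rate stations at mutual distance one, each facing local Poisson demand at rate $1-\varepsilon$. The fluid solution serves everyone locally, with a delay of order $1/\varepsilon$ per request. Pooling the stations costs only $O(1+1/(n\varepsilon))$ per request. In a general geography, the planner must decide how much to pool at every distance.

A clairvoyant has a particular advantage here because capacity is *perishable*. It can move work to a station just before that station would fall idle. An online planner must hedge by keeping customers waiting. We bound the value of this advantage on every instance, and make the following contributions.

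*Performance guarantees.* Theorem 1 gives an absolute constant against the clairvoyant with root-mean-square delay. Theorem 2 gives the competitive ratios stated in the abstract. Neither requires a density, a lower bound on spare capacity, or a fluid or diffusion limit.

*Methodology.* With perishable capacity, the drift of a shadow price is bounded on one side only. Theorem 3 and Proposition 1 reduce such prices to prices with drift bounded on both sides. The proof combines the lattice structure of transport potentials with hypercontractivity.

*Implementation.* We round any online fractional transport plan in any metric space. The rounding at most doubles travel and needs a constant safety stock per station on average.

**Organization of the paper.** Section 2 reviews related work, and Section 3 states the model and main results. Section 4 develops the price inequalities, Section 5 turns them into a policy, and Section 6 concludes. Proofs appear in the E-Companion.

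**Notation.** We write $[n]=\{1,\dots,n\}$ and $x^\pm=\max\{\pm x,0\}$. Maxima, minima and inequalities between vectors are coordinatewise. The letter $C$ denotes an absolute constant that may change between occurrences, and $a\lesssim b$ means $a\le Cb$. The convex order is $\le_{\rm cx}$.

## 2. Literature Review

Our work relates to stochastic metric matching, dynamic spatial matching, and spatial queueing.

In stochastic metric matching, all supply is present initially. Gupta et al. (2019) asked for a constant competitive ratio in every metric. This was recently achieved by Bansal et al. (2026), Fakcharoenphol et al. (2026), and Fan and Kang (2026). That model has neither waiting nor replenishment.

Kanoria (2025, 2026) compares online and clairvoyant matching when supply is replenished, for uniform arrivals on a cube or an interval. These are the closest predecessors of our question. In general metrics, Mari et al. (2022) obtain a constant ratio for *non-bipartite* matching with delays under Poisson arrivals. For bipartite matching with delays, Ashlagi et al. (2017) and Kuo (2026) obtain logarithmic ratios under adversarial arrivals. In all these models, unused supply remains available.

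In spatial queueing, Besbes et al. (2022) study capacity planning, and He et al. (2025) study routing to remote queues. Spencer et al. (2014) show that, with a fixed rejection budget, foresight can reduce delay by an unbounded factor even at one station. This motivates comparing total loss. We know of no earlier guarantee of our type for capacitated stations that is uniform over metrics and loads.

Several ingredients have classical antecedents. We use Snell envelopes, Lipschitz truncation (Acerbi and Fusco 1984, Hajłasz 1996), and the determinant criterion of Kiefer and Wolfowitz (1960). Using offline solutions on simulated demand to guide online decisions is also established; see Chen et al. (2026).

## 3. Online Matching Against a Clairvoyant

### 3.1. Problem Setting

Let $(\mathcal X,\delta)$ be a Polish metric space. Requests form a Poisson process with intensity $\mu(dx)\,dt$, where $\mu$ is a known, finite, nonzero measure. Station $i\in[n]$ is located at $y_i$. It processes one request at a time, without interruption, taking time $1/c_i$. Put $\delta_{ij}=\delta(y_i,y_j)$.

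A request from $x$ that completes at station $i$ after a sojourn $W$ yields welfare $r-\delta(x,y_i)-wW$, where $r,w>0$. The sojourn includes service, and travel is a cost that takes no time. A rejected request yields zero. Thus the *loss* is $\delta(x,y_i)+wW$ for a served request and $r$ for a rejected one.

An online policy sees only past arrivals. It must fix a request's station by the start of service, and it pays waiting costs as they accrue. Let $\mathrm{ON}$ be the infimum over online policies of the upper long-run average expected loss per unit time.

A clairvoyant sees all arrivals in $[0,T]$ in advance. For a temporal cost $\ell$, let $\mathrm{OPT}_T(\ell)$ be its minimum expected loss on these requests, with $wW$ replaced by $w\ell(W)$. Put $\mathrm{OPT}(\ell)=\liminf_T\mathrm{OPT}_T(\ell)/T$, and define

$$
\mathrm{OPT}_1=\mathrm{OPT}(W\mapsto W),\qquad
\mathrm{OPT}_2=\inf_{\tau>0}\mathrm{OPT}\Big(W\mapsto \frac\tau2+\frac{W^2}{2\tau}\Big).
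$$

For a stationary plan with throughput $\bar\lambda$, optimizing $\tau$ gives

$$
\text{rejection cost rate}+\text{travel cost rate}+w\bar\lambda\sqrt{\mathbb E W^2}.
$$

So $\mathrm{OPT}_2$ replaces the clairvoyant's mean sojourn by its root mean square.

### 3.2. Main Results

**Theorem 1.** *There is an absolute constant $C$ such that every instance satisfies*
$$\mathrm{ON}\le C\cdot\mathrm{OPT}_2.$$

For the next result, let $d\ge1$ bound the doubling dimension of the set of stations. Let $\Lambda$ be the ratio of the largest to the smallest positive distance between stations, with $\Lambda=1$ if they all coincide. Define

$$
L=\min\Big\{\sqrt{\log(3n)},\ \sqrt{d+\log\log(4\Lambda)}\Big\}.
$$

**Theorem 2.** *There is an absolute constant $C$ such that every instance satisfies*
$$\mathrm{ON}\le C\sqrt L\cdot\mathrm{OPT}_1.$$

Both theorems cover underloaded, critical and overloaded systems. Theorem 1 also gives a constant ratio against $\mathrm{OPT}_1$ whenever some near-optimal stationary clairvoyant plan has sojourns with bounded coefficient of variation.

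## 4. Shadow Prices

### 4.1. Reduction to Busy Stations

By changing the units of time and cost, we may take $w=1$ and $\tau=1$. We call $\ell(W)=W$ the *linear case* and $\ell(W)=(1+W^2)/2$ the *quadratic case*.

A clairvoyant can reject any request with $\ell(W)>r$, so we may assume $W\le r$. Rejecting the arrivals in $[T-r,T]$ then makes its plan finish by $T$, at an expected cost independent of $T$. Concatenating such plans with a uniform time offset gives a stationary plan. Its cost rate $\beta$ can be made at most $\mathrm{OPT}(\ell)$ plus an arbitrarily small amount. Fix this plan.

Let $\pi_i(x)\mu(dx)$ be its rate of assignments to station $i$, with $i=0$ denoting rejection. Put $u_i=\int\pi_i\,d\mu$, so that $u_i\le c_i$ for $i\in[n]$. Call a station *busy* if $u_i>c_i/4$, and number the busy stations $1,\dots,m$. For $i\in[m]$, set

$$
q(x)=1-\sum_{j\in[m]}\pi_j(x),\qquad f_i=\int\pi_i\,q\,d\mu .
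$$

Our policy first routes each request independently.

- With probability $\min\{2q(x),1\}$, it chooses among rejection and the nonbusy stations, in proportion to $\pi(x)$. This choice is final.
- Otherwise it chooses a busy station in proportion to $\pi(x)$. This choice is provisional.

The busy stations receive independent Poisson streams. Denote their rates by $\lambda_i$ and their slacks by $s_i=c_i-\lambda_i$.

**Lemma 1.** *The initial routing and the operation of the nonbusy stations cost at most $5\beta$ per unit time. Moreover, $m\le4\beta$ and $s_i\ge c_i-u_i+f_i$. In the quadratic case, $\sum_{i\in[m]}(c_i+1/c_i)\le8\beta$.*

It remains to control the busy stations, paying $\delta_{ij}$ to reassign a waiting request from $i$ to $j$. By the triangle inequality, these payments and the initial routing cost cover the actual travel cost. We assume $m\ge1$, and all vectors below lie in $\mathbb R^m$.

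### 4.2. Price Processes

A vector $\varphi$ is *Lipschitz* if $|\varphi_i-\varphi_j|\le\delta_{ij}$ for all $i,j$. Throughout, $\theta$ is a nonnegative Lipschitz vector, and

$$
P_\theta=\{\varphi\text{ Lipschitz}:\ |\varphi_i|\le\theta_i\text{ for all }i\}.
$$

This polytope is symmetric and closed under maxima and minima. Let $(\xi_k)_{k\in\mathbb Z}$ be independent $N(0,\operatorname{diag}c)$ vectors.

**Definition 1.** A *price process* is a bounded sequence $Y_k=F((\xi_{k+j},\zeta_{k+j})_{j\in\mathbb Z})$, where $F$ is measurable and $\zeta$ is any auxiliary stationary sequence independent of $\xi$. We require $Y_k$ to be $\mathcal F_k$-measurable. In the *online setting*, $\mathcal F_k=\sigma(\xi_j,\zeta_j:j\le k)$. In the *offline setting*, $\mathcal F_k=\sigma(\xi,\zeta)$. The *gain*, *drift* and *variation* of $Y$ are

$$
G(Y)=\mathbb E[Y_0\cdot\xi_0],\qquad D(Y)=\mathbb E[Y_1\mid\mathcal F_0]-Y_0,\qquad v(Y)=\max_i\mathbb E|D_i(Y)|.
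$$

In either setting, let $\kappa(\theta)$ be the least constant such that

$$
|G(Y)|\le\kappa(\theta)\sqrt{\rho b}
$$

for all $\rho,b>0$ and all price processes valued in $\rho P_\theta$ with $|D_i(Y)|\le b$ almost surely. We write $\kappa^{\rm on}$ and $\kappa^{\rm off}$ to specify the setting.

The next theorem shows that a bound on the *expected* absolute drift is as good as an almost sure bound. It also shows that prices that are rarely nonzero gain little.

**Theorem 3.** *In either setting, every price process valued in $\rho P_\theta$ satisfies*
$$|G(Y)|\lesssim\kappa(\theta)\sqrt{\rho\,v(Y)}.$$
*If in addition $Y\ge0$ and $\mathbb P(Y_{0,i}>0)\le p\le1$ for every $i$, then*
$$|G(Y)|\lesssim\kappa(\theta)\sqrt{\rho\,v(Y)}\;p^{1/12}.$$

The shadow price of a queue cannot be expected to fall quickly, since waiting would then be profitable. It can be expected to rise arbitrarily quickly, since capacity cannot be stored. Theorem 3 lets us handle this asymmetry.

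**Proposition 1.** *Let $Y$ be an online price process with nonnegative Lipschitz values and $D_i(Y)\ge-b$ for all $i$. With $\theta=\mathbb EY_0$, we have $G(Y)\lesssim\kappa^{\rm on}(\theta)\sqrt b$.*

### 4.3. Bounds from the Clairvoyant Plan

A cheap clairvoyant plan limits the gain of online prices.

**Proposition 2.** *For every $\theta$:*

*(a) In the quadratic case, $\kappa^{\rm on}(\theta)\lesssim\beta^{1/4}(\beta+s\cdot\theta)^{3/4}$.*

*(b) In the linear case, $\kappa^{\rm on}(\theta)\lesssim\beta^{1/2}(L\beta+s\cdot\theta)^{1/2}$.*

Both bounds are sublinear in $s\cdot\theta$, the value of spare capacity at prices $\theta$. This is why the guarantees hold at every load.

## 5. Implementation

We first solve a fractional control problem driven by fair signs. Two lemmas convert its solution into a policy for indivisible Poisson requests.

**Lemma 2.** *There is $h_0\in(0,1]$ with the following property. Let $0\le h'\le h\le h_0$. If $E\sim\mathrm{Exp}(1)$, $A\sim\mathrm{Poisson}(h')$ and a fair sign $\epsilon$ are independent, then*
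$$E+A-h'\le_{\rm cx}E+3\sqrt h\,\epsilon.$$

For a vector $z$ with zero sum, write $\|z\|_\delta=\max\{\varphi\cdot z:\varphi\text{ Lipschitz}\}$. This is its minimum transport cost.

**Lemma 3.** *Suppose $\delta_{ij}>0$ for $i\ne j$. There is $a\ge0$ with $\sum_i a_i\le2m$ such that every sequence of zero-sum vectors $F_0=0,F_1,\dots$ can be rounded online to zero-sum integer vectors $\hat F_0=0,\hat F_1,\dots$ satisfying, for all $i$ and $k$,*

$$
|\hat F_{k,i}-F_{k,i}|\le a_i,\qquad
\sum_{l\le k}\|\hat F_l-\hat F_{l-1}\|_\delta\le2\sum_{l\le k}\|F_l-F_{l-1}\|_\delta.
$$

**Proposition 3.** *The busy stations can be operated online at a loss rate of at most*
$$Cm+2\sup_\theta\{C\kappa^{\rm on}(\theta)-s\cdot\theta\}.$$

By Proposition 2 and Young's inequality, the supremum is $O(\beta)$ in the quadratic case and $O(\sqrt L\,\beta)$ in the linear case. Add the costs in Lemma 1, let $\beta$ approach the benchmark, and optimize $\tau$ in the quadratic case. This proves Theorems 1 and 2.

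## 6. Conclusion

In every geography and at every load, an online planner can stay within a constant factor of the clairvoyant with root-mean-square delay. We have not proved a constant ratio against $\mathrm{OPT}_1$ on all instances, and we do not know whether the factor $\sqrt L$ is necessary. Our construction uses a linear program on a scenario tree, so we make no claim of polynomial running time. Heterogeneous waiting sensitivities, nonmetric travel costs and random service times remain outside our results.

---

# E-Companion

## EC.1. Classical Tools

We use the following standard results.

* **Hypercontractivity** (Nelson 1973). Suppose $\xi,\xi'$ consist of independent Gaussian pairs, each with equal marginals and correlation $1/2$. Then $\mathbb E[f(\xi)g(\xi')]\le\|f\|_{3/2}\|g\|_{3/2}$. In particular, for $f,g$ valued in $[0,1]$,
$$\mathbb E[f(\xi)g(\xi')]\le(\mathbb Ef)^{2/3}(\mathbb Eg)^{2/3}.\tag{1}$$
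By conditioning, (1) also holds if $f$ and $g$ each use their own independent auxiliary randomness.
* **Martingale coupling** (Strassen 1965). If $X\le_{\rm cx}X'$, there is a coupling with $\mathbb E[X'\mid X]=X$.
* **Gaussian suprema** (Ledoux and Talagrand 1991). The expected supremum of a centered Gaussian process is at most $C\int_0^\infty\sqrt{\log\mathcal N(t)}\,dt$, where $\mathcal N(t)$ is its $L^2$ covering number. The supremum exceeds its mean by $t$ with probability at most $e^{-t^2/(2\sigma^2)}$, where $\sigma^2$ is the largest variance.

Stationarity gives $\mathbb ED(Y)=0$. We will repeatedly use the consequence
$$\mathbb E|D_i(Y)|=2\,\mathbb ED_i(Y)^+=2\,\mathbb ED_i(Y)^-.\tag{2}$$

## EC.2. Omitted Proofs

### EC.2.1. Proof of Lemma 1

Each initial routing probability is at most $2\pi_i(x)$, so initial travel and rejection cost at most $2\beta$. A nonbusy station is an M/D/1 queue with load at most $1/2$. Its mean sojourn is at most $3/(2c_i)$, so its waiting cost rate is at most $3u_i/c_i$.

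Every sojourn at station $i$ is at least $1/c_i$, and $\ell(W)\ge W$. Hence $\sum_{i\in[n]}u_i/c_i\le\beta$. This gives both the cost bound and $m\le4\beta$. In the quadratic case, $\sum_i u_i(1+c_i^{-2})/2\le\beta$ gives the last assertion.

Finally, $(1-2q)^+\le(1-q)^2$. So a busy station $i$ is chosen with probability at most $\pi_i(1-q)$, and $\lambda_i\le u_i-f_i$. ∎

### EC.2.2. Proof of Theorem 3

Fix $\theta$ and the setting. Let $\bar\kappa$ be the least constant such that $|G(Y)|\le\bar\kappa\sqrt{\rho v(Y)}$ for all $\rho$ and all price processes valued in $\rho P_\theta$.

**Step 1: $\bar\kappa$ is finite.** Fix a coordinate $i$ and $h>0$. Let $z_0=0$, let $z_k$ be the projection of $z_{k-1}+\xi_{k,i}$ onto $[-h,h]$, and put $o_k=z_{k-1}+\xi_{k,i}-z_k$. Since
$$(z_{k-1}+\xi_{k,i})^2\ge z_k^2+2h|o_k|,$$
we have $\mathbb E\sum_{k\le N}|o_k|\le Nc_i/(2h)$. Summation by parts gives

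$$
\sum_{k=1}^NY_{k,i}\xi_{k,i}=\sum_{k=1}^NY_{k,i}o_k+Y_{N,i}z_N-\sum_{k<N}z_k(Y_{k+1,i}-Y_{k,i}).
$$

Take expectations, divide by $N$, and let $N\to\infty$. This yields
$$|\mathbb EY_{0,i}\xi_{0,i}|\le\rho\theta_ic_i/(2h)+hv(Y).$$
Optimizing $h$ shows that $\bar\kappa\le\sum_i\sqrt{2c_i\theta_i}$.

**Step 2: Sparse processes.** Let $Z\ge0$ be valued in $\rho P_\theta$, with $|D_i(Z)|\le b$ and $\mathbb P(Z_{0,i}>0)\le p\le1$ for all $i$. We claim
$$|G(Z)|\lesssim\bar\kappa\sqrt{\rho bp}\;p^{1/12}.\tag{3}$$
The drift is nonnegative where $Z_{0,i}=0$, so (2) gives $\mathbb ED_i(Z)^+\le bp$.

Let $\eta^1,\dots,\eta^K$ be independent copies of $\xi$. Construct a copy $Z^j$ of $Z$ from the noise $(\xi+\eta^j)/\sqrt2$ and an independent copy of $\zeta$. Include all the added randomness in the auxiliary sequence. The drift of each copy is unchanged by this enlargement, and $G(Z^j)=G(Z)/\sqrt2$.

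Put
$$M=\max_jZ^j\in\rho P_\theta,\qquad R=\sum_jZ^j-M\in2K\rho P_\theta.$$
We bound their variations one coordinate at a time, suppressing its index.

Comparing with a copy that attains $M_0$ gives $D(M)\ge-b\mathbf 1\{M_0>0\}$. Hence $v(M)\le2Kbp$.

On $\{M_0>0\}$, the same comparison gives
$$D(R)\le\sum_{j\ne j'}D(Z^j)^+\,\mathbf 1\{Z_0^{j'}>0\}.$$
By (1), the right side has expectation at most $K^2bp^{4/3}$.

On $\{M_0=0\}$, we have $R_0=0$ and $0\le R_1\le\sum_{j<j'}\min\{Z_1^j,Z_1^{j'}\}$. For $t>0$, let $\alpha(t)=\mathbb P(Z_0=0,Z_1>t)\le p$. By (1),

$$
\mathbb E\big[\min\{Z_1^j,Z_1^{j'}\};\,M_0=0\big]
\le\int_0^\infty\alpha(t)^{4/3}dt
\le p^{1/3}\,\mathbb E[Z_1;Z_0=0]\le bp^{4/3}.
$$

Thus $v(R)\le4K^2bp^{4/3}$. Since $KG(Z)/\sqrt2=G(M)+G(R)$,
$$|G(Z)|\lesssim\bar\kappa\sqrt{\rho bp}\,\big(K^{-1/2}+K^{1/2}p^{1/6}\big).$$
Choosing $K=\lceil p^{-1/6}\rceil$ proves (3).

**Step 3: Truncating the drift.** Let $Y$ be valued in $\rho P_\theta$, with $v(Y)\le v$ and $|D_i(Y)|\le2b$. Starting from $Y$, iterate the monotone map
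$$V\mapsto\big(\max\{Y_k,\ \mathbb E[V_{k+1}\mid\mathcal F_k]-b\mathbf 1\}\big)_k.$$
The iterates increase and remain in $\rho P_\theta$. Their limit $Y'\ge Y$ is a fixed point, and
$$D_i(Y')=\min\{\mathbb E[Y'_{1,i}\mid\mathcal F_0]-Y_{0,i},\ b\}\ge\min\{D_i(Y),b\}.$$

The negative part of the drift has not increased, so $v(Y')\le v$. The drift lies in $[-2b,b]$ and equals $b$ wherever $Y'_{0,i}>Y_{0,i}$. By (2), this event has probability at most $v/(2b)$.

Apply the same construction to $-Y'$ and change sign. We obtain $Y''=Y+U-U'$, valued in $\rho P_\theta$, with $|D_i(Y'')|\le b$ and $v(Y'')\le v$. Each of $U,U'$ is nonnegative, is valued in $2\rho P_\theta$, and has drift bounded by $4b$. Each of their coordinates is positive with probability at most $v/(2b)$. The iterations also show that $Y\ge0$ implies $Y''\ge0$.

Every price process has bounded drift. So for any $b\ge v$ we can start at $2^lb$, with $l$ large, and halve the drift bound repeatedly. Summing (3) over the corrections gives a process $Y^b$, with drift bounded by $b$, such that

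$$
|G(Y)-G(Y^b)|\le C\bar\kappa\sqrt{\rho v}\,(v/b)^{1/12},\qquad
\mathbb P(Y^b_{0,i}\ne Y_{0,i})\le 2v/b.\tag{4}
$$

**Step 4: Conclusion.** Let $v=v(Y)$. If $v=0$, then $G(Y)=0$ by Step 1. Otherwise take $b=C_0v$ in (4), where $C_0$ is a sufficiently large absolute constant. This gives
$$\bar\kappa\le\sqrt{C_0}\,\kappa(\theta)+\bar\kappa/2.$$
Since $\bar\kappa$ is finite, the first assertion follows.

For the second, take $b=v/p$. Then $Y^b\ge0$, and each coordinate is positive with probability at most $\min\{3p,1\}$. Apply (3) to $Y^b$ and add (4). ∎

### EC.2.3. Proof of Proposition 1

For $l\ge0$, put $V^l=(Y-2^l\theta)^+$. Markov's inequality gives $\mathbb P(V^l_{0,i}>0)\le2^{-l}$. Also,
$$D_i(V^l)\ge-b\mathbf 1\{V^l_{0,i}>0\}.$$
Thus $v(V^l)\le2^{1-l}b$, and $v(Y)\le2b$.

If $\theta_i=0$, then $Y_{k,i}=0$ almost surely. Since $Y$ is bounded, the following sum is therefore finite:
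$$Y=\min\{Y,\theta\}+\sum_{l\ge0}Z^l,\qquad Z^l=V^l-V^{l+1}=\min\{V^l,2^l\theta\}.$$

The first term equals $Y-V^0$. It lies in $P_\theta$ and has variation at most $4b$. The process $Z^l$ is nonnegative, lies in $2^{l+1}P_\theta$, and has variation at most $3\cdot2^{-l}b$. Each of its coordinates is positive with probability at most $2^{-l}$. Theorem 3 gives
$$G(Y)\lesssim\kappa^{\rm on}(\theta)\sqrt b\,\Big(1+\sum_{l\ge0}2^{-l/12}\Big).\qquad∎$$

### EC.2.4. Proof of Proposition 2

We first extract an inequality from the clairvoyant plan.

**Lemma EC.1.** *Fix $\theta$ and $\Delta>0$. For arbitrarily large $N$, there are a random variable $\Gamma$ and random vectors $z_k$, all functions of $\xi$, such that almost surely*

$$
\sqrt\Delta\sum_{k=1}^N\varphi_k\cdot\xi_k\le\Gamma+\sum_{k<N}z_k\cdot(\varphi_{k+1}-\varphi_k)
\quad\text{for all }\varphi_1,\dots,\varphi_N\in P_\theta.\tag{5}
$$

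*They satisfy $\mathbb E\Gamma\le C(\beta+s\cdot\theta)N\Delta+O(1)$ and $\mathbb E\|z_k\|_1\lesssim\beta$. In the quadratic case, also $\mathbb E\sum_i z_{k,i}^2/c_i\lesssim\beta$. The $O(1)$ term is independent of $N$.*

*Proof.* Call a random array *covered* if it satisfies these conclusions in place of $(\sqrt\Delta\xi_k)_{k\le N}$, allowing additional randomness. Up to absolute constants, coverage is preserved by adding two arrays and by conditional expectation. It is preserved by negation because $P_\theta$ is symmetric.

*Poisson noise is covered.* Give each request at $x$ an independent label with law $\pi(x)$. Divide time into periods of length $\Delta$, and let $A_{k,i}$ count the requests in period $k$ with label $i\in[m]$. These counts are independent Poisson variables with means $u_i\Delta$. Let $\hat A_{k,i}$ count the requests of that period that the plan assigns to $i$.

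Consider a request with label $i$ and assignment $j$. Its contribution to $\varphi_k\cdot(A_k-\hat A_k)$ is at most:

- $\delta(x,y_i)+\delta(x,y_j)$ if both are busy;
- $\theta_i$ if only $i$ is busy;
- $\theta_j$ if only $j$ is busy;
- zero otherwise.

These bounds have total expected rate at most $2\beta+2f\cdot\theta$.

Let $V_{k,i}$ be the plan's remaining work for station $i$ at time $k\Delta$, measured in requests. Let $I_{k,i}\ge0$ be its unused capacity in period $k$. Then
$$\hat A_k=V_k-V_{k-1}+c\Delta-I_k,\qquad\mathbb EI_k=(c-u)\Delta.$$
Summation by parts gives (5) for $A_k-u\Delta$, with $z_k=-V_k$ and
$$\mathbb E\Gamma\le2\big(\beta+(f+c-u)\cdot\theta\big)N\Delta+O(1).$$
Lemma 1 gives the required bound on $\Gamma$, and Little's law gives $\mathbb E\|V_k\|_1\le\beta$.

For the second moment, suppose $Q$ requests assigned to $i$ are present. The $j$th to finish has sojourn at least $\max\{j-1,1\}/c_i\ge j/(2c_i)$. Hence
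$$V_{k,i}^2/c_i\le Q^2/c_i\le4\sum_{\text{present}}W.$$
A request is present for time $W$. By stationarity, the expectation of the last sum, added over stations, is at most the rate of $\sum W^2$. This is at most $2\beta$ in the quadratic case.

*Gaussian noise is covered.* Let $A'$ be an independent copy of $A$. Then $A-A'$ is covered.

Write $S_\nu$ for the difference of two independent Poisson variables of mean $\nu$. For a large absolute $C$,
$$N(0,2)\le_{\rm cx}CS_{1/4}.\tag{6}$$
Indeed, by symmetry it suffices to compare $\mathbb E(|\cdot|-t)^+$ for $t\ge0$. If $C(j-1)\le t\le Cj$ with $j\ge1$, the Gaussian quantity is at most $2e^{-C^2(j-1)^2/4}$. The other is at least $Ce^{-1/2}4^{-j-1}/(j+1)!$, which is larger for all $j$ once $C$ is large.

Adding $\lfloor\sigma^2\rfloor$ independent copies of (6) shows that $N(0,\sigma^2)\le_{\rm cx}CS_\nu$ whenever $\sigma^2\ge1$ and $\nu\ge\sigma^2/4$.

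At station $i$, group periods into blocks of length $n_i=\lceil1/(c_i\Delta)\rceil$, and take $N$ divisible by every $n_i$. Conditioning on the block sums shows that the block-averaged version of $A-A'$ is covered. Since $u_i>c_i/4$, martingale coupling in each block shows that the block-averaged version of $\sqrt\Delta\xi$ is covered.

Finally, consider the difference between $\sqrt\Delta\xi$ and its block averages. Its partial sums vanish at block ends and have variance at most $2$ in each coordinate. Summation by parts adds these partial sums to $-z_k$. Their contributions to the two moment bounds are $O(m)$ and $O(\sum_i1/c_i)$, which Lemma 1 controls. Conditioning on $\xi$ completes the proof. ∎

**Part (a).** Use the coordinates $x_i=\sqrt{c_i}\varphi_i$. Then $P_\theta$ becomes a polytope $\mathcal K$, and the noise becomes standard Gaussian vectors $\gamma_k$.

*Step 1: A convex potential.* For $k\ge0$ and $x\in\mathbb R^m$, define

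$$
U_k(x)=\max_{x_1,\dots,x_k\in\mathcal K}\Big\{\sum_{t=1}^kx_t\cdot\gamma_t-\frac12\sum_{t=1}^{k+1}|x_t-x_{t-1}|^2\Big\},
\qquad x_0=x,\ x_{k+1}=0.
$$

Each $U_k$ is concave. For $k\ge1$, its optimizer $(x_t^*)$ is continuous and piecewise affine in $(x+\gamma_1,\gamma_2,\dots,\gamma_k)$, and $\nabla U_k(x)=x_1^*-x$. The function $U_k(x)+|x|^2/2$ depends on $x$ only through $x+\gamma_1$, so $\mathbb EU_k$ is smooth. Put
$$\Phi=-\frac1N\sum_{k=1}^N\mathbb EU_k.$$

For $x\in\mathcal K$, compare the optimal first move with the feasible move $x_1=x$. After maximizing over later moves, the objective is $1$-strongly concave in $x_1$. Therefore
$$\mathbb EU_k(x)\ge\mathbb EU_{k-1}(x)+\tfrac12\mathbb E|\nabla U_k(x)|^2.$$

Lemma EC.1 with $\Delta=1$ gives $U_N(x)\le\Gamma+\frac12\sum_{k,i}z_{k,i}^2/c_i$. Telescoping, for a sufficiently large $N$ as in that lemma, we obtain

$$
\frac1N\sum_{k=1}^N\mathbb E|\nabla U_k(x)|^2\le g:=C(\beta+s\cdot\theta)\qquad(x\in\mathcal K).\tag{7}
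$$

In particular, $|\nabla\Phi|\le\sqrt g$ on $\mathcal K$.

*Step 2: Curvature.* We use an uncertainty-principle argument. Fix $x\in\mathcal K$ and $k\ge1$. Let $J_t=\partial x_t^*/\partial x$ and $\bar J_t=\mathbb EJ_t$, with $J_0=I$ and $J_{k+1}=0$. On each affine piece of the optimizer,

$$
-\nabla^2U_k=\sum_{t=1}^{k+1}(J_t-J_{t-1})^{\top}(J_t-J_{t-1}),\qquad
\frac{\partial\nabla U_k}{\partial\gamma_t}=J_t^{\top}.
$$

The second identity follows from $\nabla_{\gamma_t}U_k=x_t^*$ and equality of mixed partials. Since $\nabla U_k$ is Lipschitz, we may differentiate under the expectation and integrate by parts. Bessel's inequality then gives
$$\sum_{t=1}^k\|\bar J_t\|_F^2\le\mathbb E|\nabla U_k|^2.$$

Let $B_k=\sum_{t=0}^k\bar J_t^{\top}\bar J_t$. For a unit vector $e$, Cauchy–Schwarz and Jensen give

$$
\begin{aligned}
1&=\sum_{t=1}^{k+1}\big(|\bar J_{t-1}e|^2-|\bar J_te|^2\big)
\le2\sum_{t=1}^{k+1}\bar J_{t-1}e\cdot(\bar J_{t-1}-\bar J_t)e\\
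&\le2\,(e^{\top}B_ke)^{1/2}\,\big(-e^{\top}\nabla^2\mathbb EU_k\,e\big)^{1/2}.
\end{aligned}
$$

Average over $k$ and put $B=N^{-1}\sum_kB_k$. Then $1\le4(e^{\top}Be)(e^{\top}\nabla^2\Phi\,e)$, and $\operatorname{tr}B\le m+g$ by (7). Summing over an eigenbasis of $\nabla^2\Phi$ yields
$$\operatorname{tr}\big[(\nabla^2\Phi)^{-1}\big]\le4(m+g)\quad\text{on }\mathcal K.\tag{8}$$

*Step 3: Bounding the gain.* Let $Y$ be an online price process in $P_\theta$ with drift bounded by $b$. Let $X$ be its image in $\mathcal K$, and put $\bar X=\mathbb E[X_1\mid\mathcal F_0]$.

Realize $\gamma_1$ as the endpoint of a Brownian motion on $[0,1]$ independent of $\mathcal F_0$. The Doob martingale from $\bar X$ to $\mathbb E[X_1\mid\mathcal F_0,\gamma_1]$ stays in $\mathcal K$. Denote its volatility matrix by $\Sigma_t$. Then $G(Y)=\mathbb E\int_0^1\operatorname{tr}\Sigma_t\,dt$.

For $H\succ0$ and $\alpha>0$,
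$$\operatorname{tr}\Sigma\le\frac\alpha2\operatorname{tr}(\Sigma^{\top}H\Sigma)+\frac{\operatorname{tr}H^{-1}}{2\alpha}.$$
Apply this with $H=\nabla^2\Phi$ along the martingale. Itô's formula, Jensen's inequality and (8) give
$$G(Y)\le\alpha\,\mathbb E[\Phi(X_1)-\Phi(\bar X)]+2(m+g)/\alpha.$$

By stationarity, we may replace $\Phi(X_1)$ by $\Phi(X_0)$. The expectation is thus at most $b\sqrt{g\sum_ic_i}$. Optimize $\alpha$ and use $m+\sum_ic_i\lesssim\beta$ to get $G(Y)\lesssim\beta^{1/4}g^{3/4}\sqrt b$. Applying this to $\pm Y/\rho$ proves (a).

**Part (b).** Substitute into (5) an offline price process in $P_\theta$ with drift bounded by $b$. Letting $N\to\infty$ gives
$$G(Y)\lesssim(\beta+s\cdot\theta)\sqrt\Delta+b\beta/\sqrt\Delta.$$
Optimizing $\Delta$ shows that $\kappa^{\rm off}(\theta)\lesssim\sqrt{\beta(\beta+s\cdot\theta)}$. It therefore suffices to prove
$$\kappa^{\rm on}(\theta)\lesssim\sqrt L\,\kappa^{\rm off}(\theta/L).\tag{9}$$

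*Step 1: A Gaussian field.* Let $Y$ be an online price process in $P_\theta$ with drift bounded by $b$. The $L^2$ projection of $Y_k$ onto the linear span of the noise has the form $\sum_{l\ge0}H_l\xi_{k-l}$. The projection of $D(Y)$ is $\sum_{l\ge0}(H_{l+1}-H_l)\xi_{-l}$. Reflect the kernel in time and set
$$X_k=\sum_{l\in\mathbb Z}H_{|l|}\,\xi_{k-l}.$$
Then $G(X)=G(Y)$. Since projection contracts $L^2$ norms,

$$
\|X_{k,i}\|_2\le\sqrt2\theta_i,\qquad
\|X_{k,i}-X_{k,j}\|_2\le\sqrt2\delta_{ij},\qquad
\|X_{k+1,i}-X_{k,i}\|_2\le\sqrt2b.
$$

With $0/0=0$, define

$$
S_{k,i}=\max\Big\{\frac{|X_{k,i}|}{\theta_i},\ \max_j\frac{|X_{k,i}-X_{k,j}|}{L\delta_{ij}},\ \sup_{k'\ne k}\frac{|X_{k,i}-X_{k',i}|}{b|k-k'|}\Big\}.
$$

We claim $\|S_{k,i}\|_2\lesssim1$. The first term is immediate, and the third follows from the $L^2$ maximal ergodic inequality.

For the second term, the Gaussian union bound controls $\max_j|X_{k,i}-X_{k,j}|/\delta_{ij}$ in $L^2$ by $C\sqrt{\log(3n)}$. Alternatively, split the stations into $O(\log(4\Lambda))$ dyadic annuli around $i$. The entropy integral bounds the expected maximum in each annulus by $C\sqrt d$. Concentration and a union bound over annuli give $C\sqrt{d+\log\log(4\Lambda)}$. This proves the claim.

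*Step 2: Lipschitz truncation.* For $l\ge0$, let $\mathcal E_l=\{(k,i):S_{k,i}\le2^l\}$. Each pair lies outside $\mathcal E_l$ with probability at most $C4^{-l}$. On $\mathcal E_l$, the field $X$ is $2^l$-Lipschitz for the distance $L\delta_{ij}+b|k-k'|$.

Define $X^l_{k,i}$ by projecting
$$\inf_{(k',j)\in\mathcal E_l}\big\{X_{k',j}+2^l(L\delta_{ij}+b|k-k'|)\big\}$$
onto $[-2^l\theta_i,2^l\theta_i]$. This is an offline price process in $2^lLP_{\theta/L}$, with drift bounded by $2^lb$. It agrees with $X$ on $\mathcal E_l$. Hölder's inequality with exponents $4$ and $4/3$ shows that $G(X^l)\to G(X)$.

The processes $(X^{l+1}-X^l)^\pm$ lie in $3\cdot2^lLP_{\theta/L}$ and have drift bounded by $3\cdot2^lb$. Each coordinate is positive with probability at most $C4^{-l}$. By (2), their variation is at most $C2^{-l}b$. Theorem 3 therefore gives
$$|G(X^{l+1})-G(X^l)|\lesssim\kappa^{\rm off}(\theta/L)\sqrt{Lb}\;2^{-l/6}.$$
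Also $|G(X^0)|\le\kappa^{\rm off}(\theta/L)\sqrt{Lb}$. Summing proves (9). ∎

### EC.2.5. Proof of Lemma 2

Both sides have mean one, so it suffices to compare $\mathbb E(\,\cdot-t)^+$ for every $t$. For $t\le-h$, the left side equals $1-t$, and Jensen's inequality suffices.

Let $\psi(t)=\mathbb E(E-t)^+$. This equals $1-t$ for $t\le0$ and $e^{-t}$ for $t\ge0$. Thus $e^t\psi(t)$ is nondecreasing and at most one. Consequently,
$$e^t\,\mathbb E(E+A-h'-t)^+\le\mathbb Ee^{A-h'}\le e^h.$$

Put $\sigma=3\sqrt h$. The corresponding expression on the right, $\frac12e^t[\psi(t-\sigma)+\psi(t+\sigma)]$, is nondecreasing in $t$. It therefore suffices to check that it is at least $e^h$ at $t=-h$. For small $h$,
$$\tfrac12(1+h+\sigma)+\tfrac12e^{h-\sigma}=1+\tfrac{13}4h+O(h^{3/2})\ge e^{2h},$$
as required. ∎

### EC.2.6. Proof of Lemma 3

The case $m=1$ is trivial. For edge weights $\omega\ge0$, let $\mathsf L=\sum_{i<j}\omega_{ij}(e_i-e_j)(e_i-e_j)^{\top}$, acting on zero-sum vectors. Choose $\omega$ to maximize
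$$\log\det\mathsf L-\sum_{i<j}\omega_{ij}\delta_{ij}.$$
The maximum is attained because the distances are positive. The optimality conditions give
$$(e_i-e_j)^{\top}\mathsf L^{-1}(e_i-e_j)\le\delta_{ij},$$
with equality if $\omega_{ij}>0$. Hence $\sum_{i<j}\omega_{ij}\delta_{ij}=m-1$. Put $a_i=\sum_j\omega_{ij}\delta_{ij}$.

For zero-sum $z$, define
$$\Psi(z)=\max_{\varphi\text{ Lipschitz}}\{\varphi\cdot z-\tfrac12\varphi^{\top}\mathsf L\varphi\}.$$
Then $\Psi\ge0=\Psi(0)$, and $\Psi$ is $1$-Lipschitz for $\|\cdot\|_\delta$. If $\varphi^*$ is a maximizer at $z$, strong concavity gives
$$\Psi(z+z')\le\Psi(z)+\varphi^*\cdot z'+\tfrac12z'^{\top}\mathsf L^{-1}z'.$$

Maintain $z=F-\hat F$. After each update of $F$, repeat the following move as long as possible: if $\varphi_i^*-\varphi_j^*=\delta_{ij}$ for some $i\ne j$, add $e_i-e_j$ to $\hat F$.

Each move costs $\delta_{ij}$ and lowers $\Psi$ by at least $\delta_{ij}/2$. So the repetition terminates, and the total movement is at most twice that of $F$. At termination no constraint is tight. Hence $z=\mathsf L\varphi^*$, and $|z_i|\le a_i$. ∎

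### EC.2.7. Proof of Proposition 3

Choose $\Delta$ with $c_i\Delta\le h_0$ for all $i$, and put $\sigma_i=3\sqrt{c_i\Delta}$. Let $\epsilon_k$ be vectors of independent fair signs. Write $\sigma\epsilon_k$ for the coordinatewise product.

**Step 1: A finite linear program.** Over $N$ periods, choose nonnegative backlogs $z_k$, transfers $T_{k,ij}$, idleness $I_k$ and rejections $R_k$, all adapted to the signs. Require $z_0=z_N=0$ and

$$
z_{k,i}=z_{k-1,i}+\sigma_i\epsilon_{k,i}-s_i\Delta+\sum_j(T_{k,ji}-T_{k,ij})+I_{k,i}-R_{k,i}.
$$

Minimize
$$\mathbb E\sum_k\Big(\Delta\|z_k\|_1+\sum_{i,j}\delta_{ij}T_{k,ij}+r\|R_k\|_1\Big).$$

This program is feasible. By duality, its value $\mathrm{LP}_N$ equals $\mathbb E\sum_kY_k\cdot(\sigma\epsilon_k-s\Delta)$ for some adapted Lipschitz vectors $Y_k\in[0,r]^m$ satisfying
$$\mathbb E[Y_{k+1}\mid\epsilon_1,\dots,\epsilon_k]\ge Y_k-\Delta\mathbf 1\qquad(k<N).$$

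Replace $Y_k$ by $\big(Y_k-(r-(N-k)\Delta)^+\mathbf 1\big)^+$. The new process ends at zero and has drift at least $-2\Delta$. The objective changes by an amount bounded independently of $N$.

Take $\epsilon_k=\operatorname{sign}\xi_k$, and concatenate blocks with a uniformly random phase. This gives an online price process $\tilde Y$ to which Proposition 1 applies. With $\theta=\mathbb E\tilde Y_0$,

$$
\frac{\mathrm{LP}_N}{N\Delta}
=3\sqrt{\frac{\pi}{2\Delta}}\,G(\tilde Y)-s\cdot\theta+O(1/N)
\le C\kappa^{\rm on}(\theta)-s\cdot\theta+O(1/N).\tag{10}
$$

Fix $N$ so that the error is at most $m$, and repeat the optimal primal policy in consecutive blocks.

**Step 2: Poisson arrivals.** Let $A_k$ be the vector of requests routed to the busy stations in period $k$. Start with a vector $E_0$ of independent $\mathrm{Exp}(1)$ variables. Lemma 2 and martingale coupling, applied independently at each station, generate $(E_k,\epsilon_k)$ from $(E_{k-1},A_k)$ and fresh randomness so that
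$$\mathbb E[E_k+\sigma\epsilon_k\mid E_{k-1},A_k]=E_{k-1}+A_k-\lambda\Delta.$$
By induction, the signs are independent and fair, and $E_k$ is an exponential vector independent of $\epsilon_1,\dots,\epsilon_k$.

Run the policy of Step 1 on these signs, and take conditional expectations given the whole arrival sequence $A$. The resulting decisions in period $k$ depend only on $A_1,\dots,A_k$, and their expected cost is unchanged.

Let $F_k$, $\bar I_k$ and $\bar R_k$ be the resulting cumulative net transfers, idleness and rejections. Since $c=\lambda+s$, the vector $x_k=\mathbb E[z_k+E_k\mid A]\ge0$ satisfies
$$x_k=\mathbf 1+\sum_{l\le k}A_l-ck\Delta+F_k+\bar I_k-\bar R_k,\qquad\mathbb Ex_k=\mathbb Ez_k+\mathbf 1.$$

**Step 3: Indivisible requests.** Round $F$ by Lemma 3. If some stations coincide, first add a small positive constant to all off-diagonal distances. The transfer rate is finite, so this adds arbitrarily little cost. Define

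$$
Q_k=\lceil a\rceil+\mathbf 1+\sum_{l\le k}A_l-\lfloor ck\Delta\rfloor+\hat F_k+\lceil\bar I_k\rceil-\lfloor\bar R_k\rfloor.
$$

Then $0\le x_k\le Q_k\le x_k+2a+4\cdot\mathbf 1$.

Interpret $Q_k$ as lists of real or dummy requests, initially all dummy. At each period end, add the new arrivals, and add dummies according to the increase in $\lceil\bar I_k\rceil$. Execute the change in $\hat F_k$ by an optimal integral transport in which each station only sends or only receives. Reject entries according to the increase in $\lfloor\bar R_k\rfloor$, and release entries for service according to the increase in $\lfloor ck\Delta\rfloor$. These operations are feasible because $Q_k\ge0$.

The $j$th entry released at station $i$ starts service at time $j/c_i+\Delta$, so services do not overlap. A dummy leaves the station idle. A request spends at most $\Delta$ before joining a list and at most $\Delta+1/c_i$ after release. These times contribute at most $3m$ to the loss rate.

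The lists add $O(m)$ to the holding cost rate in Step 1. Transfer costs at most double, and rejection costs do not increase. Together with (10), this proves the proposition. ∎
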